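\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Convex polytopes with prescribed point homogeneity degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric space has point homogeneity degree $m$ if it is $m$-point homogeneous but not $(m+1)$-point homogeneous. We prove that every natural number $m$ is the degree of the vertex set of a convex polytope, and that such polytopes exist in each dimension $n\geq 2m(m+2)$. Hence no fixed number of points suffices to test the extension of all partial isometries of a finite metric space, even a Euclidean one. The polytopes are Clifford--Wolf homogeneous, and their degrees are computed from the connectivity of some Cayley graphs. We also show that the classification of $m$-point homogeneous polytopes, for any $m$, contains the classification of spanning subsets of vector spaces over $\mathbb{F}_2$.

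\vspace{2mm}
\noindent Key words and phrases: Cayley graphs, Clifford--Wolf homogeneous spaces, convex polytopes, finite metric spaces, linear codes, $m$-point homogeneous spaces, point homogeneity degree.
\end{abstract}

\maketitle

\section*{Introduction}

In papers \cite{BN22, BN24} V.N.~Berestovski\u\i\ and Yu.G.~Nikonorov investigated finite subsets of Euclidean spaces with strong homogeneity properties.

A metric space $(M,\rho)$ is \textit{$m$-point homogeneous} if every distance-preserving map from a subset of $M$ with at most $m$ points into $M$ extends to an isometry of $M$ onto itself. The largest such $m$ is the \textit{point homogeneity degree} of $M$, or simply its \textit{degree}. The degree is infinite if $M$ is $m$-point homogeneous for all $m$. The space $M$ is \textit{Clifford--Wolf homogeneous} if any point can be moved to any other by an isometry that displaces all points by the same distance \cite{BN19}. We apply these terms to a convex polytope when they apply to its vertex set with the Euclidean metric. Problem 1 of \cite{BN22} asks for a classification of $m$-point homogeneous polytopes. It is solved for dimension $3$ in \cite{BN24}.

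A basic question is which degrees occur, and in particular whether the finite degrees are bounded. In several related classes they are. A locally compact $3$-point homogeneous length space is a circle or a simply connected space form; this follows from a theorem of J.~Tits, see \cite{LP}. By a theorem of P.J.~Cameron \cite{Cam}, a finite $5$-point homogeneous space with only two nonzero distances has infinite degree. On the other hand, M.~Droste and D.~Macpherson \cite{DM} constructed \textit{infinite} graphs that are $m$-homogeneous but not $(m+1)$-homogeneous. The consequences for metric spaces are discussed by N.~Lebedeva and A.~Petrunin \cite{LP}.

For polytopes, it is proved in \cite{BN22} that an $n$-point homogeneous polytope in $\mathbb{R}^n$ has infinite degree, that the dodecahedron has degree $2$, and that the $n$-cube has degree $3$ for $n\geq 4$. The Gosset polytope with $27$ vertices has degree $4$, by the known properties of the Schl\"afli graph. The results of \cite{BN22} on vertex figures then give degree $5$ for the Gosset polytope with $56$ vertices. We have not found in the literature a finite metric space of finite degree greater than $5$.

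Our main result answers the question completely.

\begin{theorem}\label{main}
For every $m\geq 1$ and every $n\geq 2m(m+2)$ there is a Clifford--Wolf homogeneous $n$-dimensional convex polytope that is $m$-point homogeneous but not $(m+1)$-point homogeneous. Its vertex set is an orbit of an elementary abelian $2$-group of symmetries.
\end{theorem}

Some examples are collected in Table 1. Each is determined by a graph, and the third column gives the dimension of the Euclidean space in which it is constructed.

\renewcommand{\arraystretch}{1.4}
\begin{table}[h]
{\bf Table 1. Polytopes of degree $m$}
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$m$ & Graph & Dimension & Vertices\\
\hline\hline
$6$ & $K_{8,8}$ minus a perfect matching & $60$ & $1024$\\
\hline
$7$ & $K_{8,8}$ & $68$ & $2048$\\
\hline
$2^{d-1}-1$, $d\geq 2$ & $K_{m+1,m+1}$ & $(m+1)^2+d$ & $2^{m+d}$\\
\hline
$2^{d}-3$, $d\geq 2$ & $K_{m+3}$ minus a perfect matching & $\frac{(m+1)(m+3)}{2}+d$ & $2^{m+d}$\\
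\hline
\end{tabular}
\end{center}
\end{table}

The parity condition behind these examples is that of J.-Y.~Cai, M.~F\"urer and N.~Immerman \cite{CFI}, who introduced it to obtain lower bounds for graph identification. S.~Evdokimov and I.~Ponomarenko \cite{EP} used it for coherent configurations. Here we need more than combinatorial regularity: the distances alone must determine every orbit on $m$-tuples. In particular, any two points must be interchanged by an isometry. We achieve this by placing the parity condition on a Cayley graph of $\mathbb{F}_2^d$, where each edge is reversed by a translation. The same structure gives a Euclidean realization of small dimension.

The paper is arranged as follows. Section \ref{constr} introduces a family of polytopes and computes their distances. In Section \ref{partial} we describe all their partial isometries. In Section \ref{graphs} we express the degree through the connectivity of a graph, and in Section \ref{every} we prove Theorem \ref{main}. Section \ref{infinite} concerns polytopes of infinite degree. The conclusion discusses what remains open.

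\section{The polytopes under consideration}\label{constr}

Fix a group $A=\mathbb{F}_2^d$, subgroups $H_1,\dots,H_k$ of $A$, and a linear subspace $C\subset\mathbb{F}_2^k$. For $a\in A$ put
$$
J(a)=\{i \mid a\in H_i\}.
$$
Note that $J(0)=\{1,\dots,k\}$.

Consider a Euclidean space with an orthonormal basis consisting of vectors $f_1,\dots,f_d$ and vectors $e_{i,L}$, where $1\leq i\leq k$ and $L$ is a coset of $H_i$. Its dimension is
\begin{equation}\label{dim}
d+\sum_{i=1}^k |A:H_i|.
\end{equation}
Define positive weights by $w_i^2=2^{i-1}$ and $u_j^2=2^{k+j-1}$. For $v\in A$ and $s\in C$ put
\begin{equation}\label{point}
p(v,s)=\sum_{j=1}^d (-1)^{v_j}u_j f_j+\sum_{i=1}^k(-1)^{s_i}w_i\, e_{i,v+H_i}.
\end{equation}
Let $M$ be the set of these points and $P$ its convex hull. All points of $M$ have the same norm, so $M$ is the vertex set of $P$.

\begin{lemma}\label{dist}
The distance between $p(v,s)$ and $p(v',s')$ determines, and is determined by, the element $a=v+v'$ together with the restriction of $s+s'$ to $J(a)$.
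\end{lemma}

\begin{proof}
The cosets $v+H_i$ and $v'+H_i$ coincide if and only if $i\in J(a)$. Therefore
$$
\frac14\,\bigl|p(v,s)-p(v',s')\bigr|^2=
\sum_{j:\ a_j=1}2^{k+j-1}+\frac12\sum_{i\notin J(a)}2^{i-1}+\sum_{i\in J(a),\ s_i\neq s_i'}2^{i-1}.
$$
The right side depends only on the data in the statement.

Conversely, the first term is a multiple of $2^k$, while the other two add up to at most $2^k-1$. Hence the distance determines the first term, whose binary expansion gives $a$. The second term is then known, and the binary expansion of the third gives $s+s'$ on $J(a)$.
\end{proof}

In particular, $p$ is injective, and from now on we identify $M$ with $A\times C$.

\begin{prop}\label{cw}
The group $A\times C$ acts simply transitively on $M$ by symmetries of $P$, each of which has constant displacement on $M$. Thus $P$ is Clifford--Wolf homogeneous.
\end{prop}

\begin{proof}
Let $(a,t)\in A\times C$ act by the orthogonal map
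$$
f_j\mapsto(-1)^{a_j}f_j,\qquad e_{i,L}\mapsto(-1)^{t_i}e_{i,a+L}.
$$
It sends $p(v,s)$ to $p(v+a,s+t)$. By Lemma \ref{dist}, the distance between these two points does not depend on $(v,s)$.
\end{proof}

\section{Characterization of partial isometries}\label{partial}

Let $U\subset A$. By a \textit{section over $U$} we mean a map $z:U\rightarrow C$ such that
\begin{equation}\label{sect}
z(v)_i=z(v')_i\quad\text{whenever } v,v'\in U \text{ and } v+v'\in H_i.
\end{equation}
In coding theory, the sections over $A$ form a Tanner code with local code $C$ \cite{Tan}.

\begin{prop}\label{iso}
Let $X$ be a nonempty subset of $M$ and let $U$ be its projection to $A$. A map $F:X\rightarrow M$ preserves distances if and only if
\begin{equation}\label{form}
F(v,s)=(v+a,\,s+z(v))
\end{equation}
for some $a\in A$ and some section $z$ over $U$. Both $a$ and $z$ are determined by $F$.
\end{prop}

\begin{proof}
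For $x=(v,s)\in X$ write $F(x)=(v+a(x),s+t(x))$, where $a(x)\in A$ and $t(x)\in C$. Let $x'=(v',s')$ also lie in $X$. By Lemma \ref{dist}, $F$ preserves the distance between $x$ and $x'$ exactly when
$$
a(x)=a(x')\quad\text{and}\quad t(x)_i=t(x')_i\ \text{ for all } i\in J(v+v').
$$
The first condition says that $a(x)$ is a constant $a$. For $v=v'$ the second says that $t(x)$ depends only on $v$, so that $t(x)=z(v)$. For general $v,v'$ it is condition (\ref{sect}). The uniqueness of $a$ and $z$ is clear.
\end{proof}

\begin{corollary}\label{crit}
The polytope $P$ is $m$-point homogeneous if and only if every section over a set of at most $m$ elements extends to a section over $A$.
\end{corollary}

\begin{proof}
By Proposition \ref{iso} with $X=M$, the isometries of $M$ are the maps (\ref{form}) in which $z$ is a section over $A$. So a distance-preserving map (\ref{form}) on $X$ extends to an isometry if and only if its section extends to $A$.

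If $|X|\leq m$, then $|U|\leq m$, which proves sufficiency. For necessity, let $z$ be a section over a nonempty set $U$ with $|U|\leq m$. Apply $m$-point homogeneity to the map $(v,0)\mapsto(v,z(v))$ on $U\times\{0\}$.
\end{proof}

\section{Polytopes associated with Cayley graphs}\label{graphs}

Let $S=\{c_1,\dots,c_k\}$ be a set of $k$ distinct nonzero elements generating $A$. The Cayley graph $\Gamma$ has vertex set $A$ and edges $\{v,v+c_i\}$. It is connected and $k$-regular. In Section \ref{constr} take
$$
H_i=\{0,c_i\},\qquad C=\{s\in\mathbb{F}_2^k \mid s_1+\dots+s_k=0\},
$$
and denote the resulting polytope by $P(\Gamma)$. It has $2^{d+k-1}$ vertices. By (\ref{dim}), it lies in a space of dimension $d+k2^{d-1}$.

The cosets of $H_1,\dots,H_k$ are precisely the edges of $\Gamma$. Hence a section over $U$ is the same as an $\mathbb{F}_2$-valued function on the edges meeting $U$ whose sum at each vertex of $U$ is zero.

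For an $\mathbb{F}_2$-valued function on the edges of a graph, call a vertex \textit{odd} if the sum over the edges at this vertex is $1$. Since every edge has two ends, \textit{each connected component contains an even number of odd vertices}.

We write $\Gamma-U$ for the graph obtained by deleting the vertices of $U$ and the edges meeting them. If $\Gamma$ is not complete, its \textit{connectivity} $\kappa(\Gamma)$ is the least size of a set $U$ for which $\Gamma-U$ has at least two components.

\begin{theorem}\label{conn}
If $\Gamma$ is not complete, then $P(\Gamma)$ has degree $\kappa(\Gamma)-1$. If $\Gamma$ is complete, then $P(\Gamma)$ has infinite degree.
\end{theorem}

\begin{proof}
By Corollary \ref{crit}, it is enough to show that all sections over $U$ extend to $A$ if and only if $\Gamma-U$ has at most one component.

Suppose that $\Gamma-U$ has at most one component, and let $z$ be a section over $U$. Extend $z$ by zero to the edges that do not meet $U$. The odd vertices of this function lie outside $U$, and their number is even. Divide them into pairs and join the two vertices of each pair by a path in $\Gamma-U$. Add the indicator functions of these paths. The values on the edges meeting $U$ do not change, and no odd vertices remain. We obtain a section over $A$ that extends $z$.

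Now let $x$ and $y$ lie in different components of $\Gamma-U$. Join them by a simple path in $\Gamma$, and let $\pi$ be its indicator function. The only odd vertices of $\pi$ are $x$ and $y$, so $\pi$ restricts to a section over $U$. Assume that this section extends to a section $z$ over $A$. Then $z+\pi$ vanishes on all edges meeting $U$, and its odd vertices are exactly $x$ and $y$. Thus $z+\pi$ is a function on the edges of $\Gamma-U$ with exactly one odd vertex in the component of $x$. This is impossible.
\end{proof}

\section{Examples of every degree}\label{every}

We need small Cayley graphs with prescribed connectivity. The following lemma is a special case of a theorem of W.~Mader on vertex-transitive graphs \cite{Mad}. For completeness we derive it from \textit{Kneser's theorem} \cite[Theorem 5.5]{TV}: if $X,Y$ are nonempty subsets of a finite abelian group and $H=\{h\mid h+X+Y=X+Y\}$, then
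\begin{equation}\label{kneser}
|X+Y|\geq|X+H|+|Y+H|-|H|.
\end{equation}

\begin{lemma}\label{bip}
Let $d\geq2$ and $2^{d-2}<k\leq2^{d-1}$. Let $S$ be any set of $k$ elements of $A=\mathbb{F}_2^d$ with first coordinate $1$. Then $S$ generates $A$, the Cayley graph $\Gamma$ is not complete, and $\kappa(\Gamma)=k$.
\end{lemma}

\begin{proof}
Put $A_0=\{v\in A\mid v_1=0\}$. For $c\in S$, the set $S+c$ contains more than half of the elements of $A_0$, so it generates $A_0$. Hence $S$ generates $A$.

We have $k\geq2$ and $|A|\geq2k\geq k+2$. Deleting $S$ therefore isolates the vertex $0$ and leaves at least one other vertex. So $\Gamma$ is not complete and $\kappa(\Gamma)\leq k$.

Suppose that $\Gamma-U$ has at least two components, and let $X$ be the vertex set of one of them. Put $Y=S\cup\{0\}$. Then $X+Y\subset X\cup U\neq A$, so the subgroup $H$ in (\ref{kneser}) is proper. Consequently $S\not\subset H$. The set $T=(S\setminus H)+H$ is a nonempty union of cosets of $H$, and $Y+H$ is the disjoint union of $H$ and $T$. By (\ref{kneser}),
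$$
|U|\geq|X+Y|-|X|\geq|Y+H|-|H|=|T|.
$$
It remains to show that $|T|\geq k$. There are two cases.

1) If $H\subset A_0$, then $S\cap H=\emptyset$ and $S\subset T$.

2) If $H\not\subset A_0$, then exactly half of the elements of each coset of $H$ have first coordinate $1$. Therefore
$$
k=|S\setminus H|+|S\cap H|\leq\frac{|T|}{2}+\frac{|H|}{2}\leq|T|.\qedhere
$$
\end{proof}

The next lemma allows us to raise the dimension.

\begin{lemma}\label{prism}
Let $P$ be a vertex-transitive polytope and let $h$ be greater than its diameter. Then the right prism $P\times[0,h]$ has the same degree as $P$.
\end{lemma}

\begin{proof}
Let $M$ be the vertex set of $P$, and identify the vertex set of the prism with $M\times\mathbb{F}_2$. The squared distance between $(x,\varepsilon)$ and $(x',\varepsilon')$ is $|x-x'|^2$ if $\varepsilon=\varepsilon'$, and $|x-x'|^2+h^2$ otherwise. By the choice of $h$, it determines both $\varepsilon+\varepsilon'$ and $|x-x'|$.

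Hence the distance-preserving maps on a nonempty set $X\subset M\times\mathbb{F}_2$ are exactly the maps $(x,\varepsilon)\mapsto(F(x),\varepsilon+\varepsilon_0)$, where $F$ preserves distances on the projection of $X$ to $M$. Such a map extends to an isometry if and only if $F$ does. The projection of $X$ has at most $|X|$ points, and every subset $X_0\subset M$ is the projection of $X_0\times\{0\}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=m+1$, and choose $d\geq2$ with $2^{d-2}<k\leq2^{d-1}$. Let $\Gamma$ be a graph from Lemma \ref{bip}. By Theorem \ref{conn}, the polytope $P(\Gamma)$ has degree $m$. Since $2^{d-2}\leq m$ and $d\leq2^{d-1}$, its dimension is at most
$$
d+k2^{d-1}\leq(k+1)2^{d-1}\leq2m(m+2).
$$
By Proposition \ref{cw}, its vertex set is an orbit of an elementary abelian $2$-group of symmetries.

Passing to a prism as in Lemma \ref{prism} raises the dimension by one and preserves the degree. The group is multiplied by the reflection interchanging the two bases. Repeating this step, we reach any $n\geq2m(m+2)$.

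Finally, every element $g$ of a transitive abelian group of isometries has constant displacement, because
$$
|g(g'x)-g'x|=|g'(gx)-g'x|=|gx-x|
$$
for every $g'$ in the group. So all these polytopes are Clifford--Wolf homogeneous.
\end{proof}

\begin{remark}
The first three rows of Table 1 come from Lemma \ref{bip}. For the last row take $S=A\setminus\{0,c\}$ with $c\neq0$. Deleting vertices disconnects this graph only if the remaining vertices are $v$ and $v+c$ for some $v$. Hence $\kappa(\Gamma)=2^d-2$.
\end{remark}

Although the Hamming cube of dimension at least $4$ has degree $3$, its linear subspaces can have any degree.

\begin{corollary}
For every $m\geq1$ there is a binary linear code whose degree with respect to the Hamming metric equals $m$.
\end{corollary}

\begin{proof}
Take $P(\Gamma)$ of degree $m$, and put $E=A\times C$ and $q=p(0,0)$. Decompose $q=\sum_\chi q_\chi$ according to the characters $\chi:E\rightarrow\{\pm1\}$. By (\ref{point}), all products $\langle q,gq\rangle$ with $g\in E$ are integers. Thus
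$$
N_\chi=|E|\,|q_\chi|^2=\sum_{g\in E}\chi(g)\langle q,gq\rangle
$$
is a nonnegative integer.

Assign to $g$ the binary word containing $N_\chi$ copies of the bit $(1-\chi(g))/2$ for each $\chi$. This map is linear over $\mathbb{F}_2$. The Hamming distance between the words of $g$ and $g'$ equals
$$
\sum_{\chi(g)\neq\chi(g')}N_\chi=\frac{|E|}{4}\,|gq-g'q|^2.
$$
So the code and the vertex set of $P(\Gamma)$ have the same distance-preserving maps, and hence the same degree.
\end{proof}

\section{Polytopes of infinite degree}\label{infinite}

The degree of a finite metric space depends only on which distances are equal. We say that two polytopes \textit{have the same type} if there is a bijection $F$ of their vertex sets such that
$$
|x-y|=|x'-y'|\quad\Longleftrightarrow\quad|F(x)-F(y)|=|F(x')-F(y')|.
$$
Similar polytopes have the same type. We show that even this coarse classification contains a large problem of linear algebra.

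Let $\Phi=\{\varphi_1,\dots,\varphi_k\}$ be a set of $k$ distinct nonzero linear functionals spanning the dual space $A^*$. In Section \ref{constr} take $H_i=\ker\varphi_i$ and $C=\mathbb{F}_2^k$, and denote the resulting polytope by $P(\Phi)$. It lies in $\mathbb{R}^{d+2k}$.

\begin{theorem}\label{wild}
Every polytope $P(\Phi)$ has infinite degree. Two polytopes $P(\Phi)$ and $P(\Phi')$ have the same type if and only if some linear isomorphism $A^*\rightarrow A'^*$ maps $\Phi$ onto $\Phi'$.
\end{theorem}

\begin{proof}
Since $C=\mathbb{F}_2^k$, a section over $U$ is an arbitrary assignment of bits to the pairs $(i,L)$, where $L$ is a coset of $H_i$ meeting $U$. It can be extended by zero, so the degree is infinite by Corollary \ref{crit}.

If $\Phi$ and $\Phi'$ are linearly equivalent, then the polytopes have the same type by Lemma \ref{dist}. Conversely, let $F:M\rightarrow M'$ be a bijection as in the definition of type. We recover the hyperplanes $H_i$ in three steps.

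1) Let $x=(v,s)$ and $y=(v+a,s')$. By Lemma \ref{dist}, the number of vertices at distance $|x-y|$ from $x$ is $2^{k-|J(a)|}$. As $\Phi$ spans $A^*$, this number is $1$ exactly when $a=0$. Hence $F$ maps the sets $\{v\}\times C$ onto the corresponding sets in $M'$ and induces a bijection $\overline{F}:A\rightarrow A'$. Composing $F$ with a symmetry from Proposition \ref{cw}, we may assume that $\overline{F}(0)=0$.

2) The distance from $(v,0)$ to $(v+a,0)$ does not depend on $v$. By Lemma \ref{dist} for $M'$, neither does $\overline{F}(v)+\overline{F}(v+a)$. Thus $\overline{F}$ is linear.

3) For distinct vertices $x=(0,s)$ and $x'=(0,s')$, let $D(x,x')$ be the set of $a\in A$ such that some point of $\{a\}\times C$ has different distances to $x$ and $x'$. By Lemma \ref{dist},
$$
D(x,x')=\bigcup_{i:\ s_i\neq s_i'}H_i.
$$
The minimal sets of this form are exactly $H_1,\dots,H_k$, because none of these hyperplanes contains another. By definition, $\overline{F}$ maps $D(x,x')$ onto $D(F(x),F(x'))$. It therefore maps $\{H_i\}$ onto $\{H_i'\}$.

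A hyperplane over $\mathbb{F}_2$ is the kernel of a unique functional, so the inverse transpose of $\overline{F}$ maps $\Phi$ onto $\Phi'$.
\end{proof}

\begin{corollary}
The space $\mathbb{R}^{5d}$ contains at least $2^{d^2-O(d\log d)}$ polytopes of infinite degree and of pairwise different types, each with $2^{3d}$ vertices.
\end{corollary}

\begin{proof}
Take $k=2d$, and let $\Phi$ consist of a fixed basis of $A^*$ and $d$ further nonzero functionals. There are $\binom{2^d-1-d}{d}=2^{d^2-O(d\log d)}$ such sets. A linear isomorphism from $\Phi$ onto another such set is determined by the preimages of the basis vectors, which lie in $\Phi$. So each equivalence class contains at most $(2d)^d$ of these sets, and we apply Theorem \ref{wild}.
\end{proof}

\section*{The conclusion}

Let $h(n)$ be the least $m$ such that every $m$-point homogeneous polytope in $\mathbb{R}^n$ has infinite degree. Theorem \ref{main} and the upper bound from \cite{BN22} give
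$$
\Bigl\lfloor\sqrt{n/2+1}\,\Bigr\rfloor\leq h(n)\leq n.
$$
The last row of Table 1 improves the lower bound to $(\sqrt2-o(1))\sqrt n$ for infinitely many $n$. Thus the dependence on the dimension in the upper bound cannot be removed. We have not determined the true order of growth of $h(n)$.

We also do not give the full classification requested in Problem 1 of \cite{BN22}. Theorem \ref{main} shows that the classes of $m$-point homogeneous polytopes are pairwise different. Theorem \ref{wild} shows that classifying any one of them in all dimensions, even up to type, includes classifying all simple binary matroids.

\end{document}
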